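# All covariant first order differential calculi on the odd-dimensional quantum spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welk classified two special types of covariant first order differential calculi on the quantum sphere $S_q^{2N-1}$, for $N\ge4$. We classify all covariant first order calculi for every $N\ge3$, with no hypothesis on dimension, generators or $*$-structure. In particular we settle the case $N=3$ of both of Welk's problems, where new families occur. For every $N\ge2$ we give a normal form for all finite-dimensional calculi. For $N\ge 3$ we show that every projective variety occurs as a variety of calculi.

## 1. Introduction

### 1.1 Setting

Let $q\in\mathbb R\setminus\{0,\pm1\}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $A=\mathcal O(SU_q(N))$, with generators $u^i_j$. Let $K=\mathcal O(SU_q(N-1))$ be its quotient corresponding to the lower right block. The Vaksman–Soibelman sphere $B\subset A$ is the $*$-algebra generated by $z_i=u^1_i$. Its defining relations, as a $*$-algebra, are
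$$z_iz_j=qz_jz_i\ (i<j),\qquad z_iz_j^*=qz_j^*z_i\ (i\ne j),$$
$$z_i^*z_i-z_iz_i^*=(1-q^{-2})\sum_{k>i}z_kz_k^*,\qquad \sum_i z_iz_i^*=1 .$$

A *calculus* means a right $A$-covariant first order differential calculus $(\Gamma,d)$ on $B$, up to isomorphism. It is a *$*$-calculus* if $\sum a_i\,db_i=0$ implies $\sum d(b_i^*)a_i^*=0$.

Put $B^+=B\cap\ker\varepsilon$. The *fibre* of $\Gamma$ is the $K$-comodule $V_\Gamma=\Gamma/B^+\Gamma$, and $\dim\Gamma:=\dim V_\Gamma$. Put
$$R_\Gamma=\{b\in B^+ : db\in B^+\Gamma\}.$$

### 1.2 Previous results

Welk [We] considered two types of calculi.

* **Type I** (dimension $2N$): the $dz_i,dz_i^*$ form a basis of the left module $\Gamma$.
* **Type II** (dimension $2N-1$): they generate this module subject to one relation $\Omega_0=0$. Here $\Omega_0$ is a nontrivial linear combination of $\Omega_+=\sum z_i\,dz_i^*$ and $\Omega_-=\sum q^{-2i}z_i^*\,dz_i$.

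For $N\ge4$ he classified the $*$-calculi of type I and all calculi of type II. He left completeness open for $N=2,3$. Schmüdgen [Sch] constructed calculi on these spheres from calculi on the quantum group. For $N=2$ and transcendental $q$, Heckenberger [He] listed the calculi of dimension at most 3.

Hermisson [Her] and Heckenberger–Kolb [HK1] translated the classification problem on quantum homogeneous spaces into one about ideals or tangent spaces. This led to classification theorems for Podleś' spheres and irreducible quantum flag manifolds [HK2, HK3], which do not include $S_q^{2N-1}$. I know of no classification for $N=3$, and none beyond Welk's for $N\ge4$.

### 1.3 New results

Put
$$t=z_1,\qquad c=1-tt^*,\qquad x=z_2,\qquad y=z_N^* .$$
Let $D$ be the quantum disc algebra generated by $t,t^*$. Let $\kappa$ be its antilinear automorphism fixing $t$ and $t^*$. We have $D/cD=\Lambda:=\mathbb C[t^{\pm1}]$. A polynomial $g(t)$ is *normalised* if it is monic and $g(0)\ne0$. We write $\langle g\rangle=g(t)D+cD$.

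For $N\ge3$, the algebra generated by $D,x,y$ is
$$C=\bigoplus_{r\ge0}C_r,\qquad C_r=\bigoplus_{a+b=r}Dx^ay^b .$$
It does not depend on $N$. For $f\in D$ define
$$\partial_1(fx^ay^b)=[a]\,fc\,x^{a-1}y^b,\qquad \partial_2(fx^ay^b)=q^a[b]\,fc\,x^ay^{b-1}.$$
Let $H_{ab}\subset B$ be the irreducible $K$-comodule generated by $x^ay^b$.

**Theorem A (all calculi).** *Let $N\ge3$. The map $\Gamma\mapsto I=R_\Gamma\cap C$ is a bijection from the set of all calculi onto the set of right ideals $I$ of $C$ such that*

* *$\varepsilon(I)=0$ and $\partial_1I+\partial_2I\subset I$;*
* *$I$ is homogeneous for the bidegree $(a,b)$ if $N\ge4$, and for the degree $a+b$ if $N=3$.*

*Thus for $N\ge4$ the calculi correspond, independently of $N$, to the arrays $(J_{ab})_{a,b\ge0}$ of right ideals of $D$ with $\varepsilon(J_{00})=0$ and*
$$(J_{a+1,b}+J_{a,b+1})\,c\ \subset\ J_{ab}\ \subset\ J_{a+1,b}\cap J_{a,b+1}.\tag{1}$$
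*In this case $\mathbb C\oplus V_\Gamma\cong\bigoplus (D/J_{ab})\otimes H_{ab}$, and $\Gamma$ is a $*$-calculus if and only if $J_{ba}=\kappa(J_{ab})$ for all $a,b$.*

The next theorem solves (1) in closed form in the generic case. A finite-dimensional calculus has $J_{00}+cD=\langle p\rangle$ with $p$ normalised. Call $p$, and the calculus, *non-resonant* if no quotient of two roots of $p$ equals $q^{2k}$ with $k\ge1$.

**Theorem B (generic calculi).** *Let $N\ge4$. The non-resonant finite-dimensional calculi correspond bijectively to the following data:*

* *normalised polynomials $p_{abk}$ $(a,b,k\ge0)$, almost all equal to $1$, such that $p_{000}$ is non-resonant, $p_{000}(1)=0$, and*
$$p_{a,b,k+1}\mid p_{a+1,b,k}\mid p_{abk},\qquad p_{a,b,k+1}\mid p_{a,b+1,k}\mid p_{abk};$$
* *an element $\eta=1+\sum_{k\ge1}\eta_k(t)c^k$, where the $\eta_k$ are polynomials with $\deg\eta_k<\deg p_{00k}$.*

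*The array is $J_{ab}=\{f\in D:\eta f\in\sum_kp_{abk}(t)c^kD\}$, and $\dim D/J_{ab}=\sum_k\deg p_{abk}$.*

For small fibres no genericity is needed. Define an antilinear map on $C_1/cC_1=\Lambda x\oplus\Lambda y$ by
$$\rho(f_1x+f_2y)=\bar f_1y-t^{-1}\bar f_2x,$$
where the bar conjugates coefficients.

**Theorem C (small fibres).** *Let $N\ge3$. The finite-dimensional calculi whose fibre involves only $H_{00},H_{10},H_{01}$ correspond bijectively to the sextuples of polynomials $(p_1,p_2,s,p,g,\gamma)$ such that*

* *$p_1,p_2,p,g$ are normalised, $\deg s<\deg p_2$ and $\deg\gamma<\deg g$;*
* *$s=0$ if $N\ge4$;*
* *with $e=\gcd(p_1,p_2,s)$, we have $g\mid e$, $\ (p_1p_2/e)\mid p$ and $p(1)=0$.*

*The ideal $I$ contains $cC_1$ and all $C_r$ with $r\ge2$. It is determined by*
$$J:=I\cap D=(p-\gamma c)D+\langle g\rangle c,\qquad U:=(I\cap C_1)/cC_1=\Lambda(p_1x+sy)+\Lambda p_2y .$$
*The dimension is $\deg(pg)-1+(N-1)\deg(p_1p_2)$. The calculus is a $*$-calculus if and only if $p,g,\gamma$ are real and $\rho U=U$. The list contains every calculus of dimension less than $(N-1)(N+2)/2$.*

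For $L\in GL_2(\mathbb C)$, acting on $\mathbb Cx\oplus\mathbb Cy$, put $U_L=\Lambda(tx-Lx)+\Lambda(ty-Ly)$. For normalised $p$ with $p(1)=0$, define two kinds of calculi.

* $\Gamma(p,L)$ has $U=U_L$ and $g=1$. Here $p(L)=0$, and $L$ is diagonal if $N\ge4$.
* $\Gamma(p,\alpha,\gamma)$ has $U=U_{\alpha\cdot\mathrm{id}}$, $g=t-\alpha$ and $\gamma\in\mathbb C$. Here $p(\alpha)=0$.

**Corollary D (Welk's two problems).** *Let $N\ge3$.*

1. *The calculi of type I are exactly the $\Gamma(p,L)$ with $\deg p=3$, and the $\Gamma(p,\alpha,\gamma)$ with $\deg p=2$ and $\gamma\ne q^{-2}p(0)$.*
2. *The calculi of type II are exactly the $\Gamma(p,L)$ with $\deg p=2$, and the $\Gamma(t-1,1,\gamma)$.*
3. *These calculi are pairwise non-isomorphic. $\Gamma(p,\alpha,\gamma)$ is a $*$-calculus if and only if $p,\alpha,\gamma$ are real. $\Gamma(p,L)$ is a $*$-calculus if and only if $p$ is real and*
$$L^{-1}=\begin{pmatrix}\mu&-\mu\bar\nu\\ \nu&\bar\mu-|\nu|^2\end{pmatrix}\quad\text{for some }\mu\in\mathbb C^\times,\ \nu\in\mathbb C.\tag{2}$$
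4. *For $N=3$, no calculus with non-diagonal $L$ is in Welk's lists. The $*$-calculi among these are all of type I, and are parametrised by $(\mu,\nu)\in(\mathbb C^\times)^2$.*

So both of Welk's lists are incomplete for $N=3$. For $N\ge4$, part 2 and the $*$-case of part 1 are his results, and part 1 removes his $*$-hypothesis.

**Theorem E (normal form)** is stated in Section 7. For every $N\ge2$, it produces each finite-dimensional calculus, resonant or not, by a unique finite sequence of choices of polynomials and vectors. Our last result shows why one should not expect a simple closed list in the resonant case.

**Theorem F (universality).** *Let $N\ge3$ and let $\mathcal X$ be a complex projective variety. There are finite-dimensional calculi $\Gamma',\Gamma''$ and a $K$-comodule $V$ such that*
$$\{\Gamma:\ R_{\Gamma'}\subset R_\Gamma\subset R_{\Gamma''},\ V_\Gamma\cong V\},$$
*as a subvariety of a Grassmannian of $R_{\Gamma''}/R_{\Gamma'}$, is isomorphic to $\mathcal X$.*

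For $N=2$ we prove only Theorem E, and do not tabulate types I and II. In infinite dimension, the classification is in terms of the ideals of Theorem A, which we do not enumerate further.

## 2. Preliminaries

### 2.1 Quoted facts

**(F1)** [VS, NYM, KS]. The algebras $A$ and $K$ are cosemisimple domains with faithful Haar states. Their irreducible comodules have the classical characters. $B$ is the algebra of left $K$-coinvariants of $A$. We have $(u^i_j)^*=S(u^j_i)$ and $S^2(u^i_j)=q^{2(i-j)}u^i_j$. Also $S(u^i_j)$ is $(-q)^{i-j}$ times the quantum minor omitting row $j$ and column $i$.

**(F2)** [Ta, MS]. We have $K=A/B^+A$, and $A$ is faithfully flat over $B$ on both sides. In particular $RA\cap B=R$ for right ideals $R$ of $B$. The functor $M\mapsto M/B^+M$ is an equivalence from left $B$-modules with compatible right $A$-coaction to right $K$-comodules. Its inverse is $-\,\square_KA$.

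A subspace of $B$ is called *stable* if it is a right $K$-subcomodule. We regard $K$-comodules as $U_q(\mathfrak{sl}_{N-1})$-modules. We choose the positive roots so that $x$ and $y$ are the highest weight vectors of
$$W=\operatorname{span}(z_2,\dots,z_N),\qquad W^*=\operatorname{span}(z_2^*,\dots,z_N^*).$$
For $N=2$ we have $K=\mathbb C$, and every vector counts as a highest weight vector.

**Proposition 1** (Hermisson [Her]). *The map $\Gamma\mapsto R_\Gamma$ is a bijection from calculi onto stable right ideals contained in $B^+$. Moreover $V_\Gamma=B^+/R_\Gamma$, with $db\mapsto b-\varepsilon(b)$.*

We recall the argument, since we need its formulas. The fibre of $B\otimes B$ is $B$, via $\varepsilon\otimes\mathrm{id}$. By (F2), its covariant left submodules correspond to the stable subspaces $R\subset B$ through
$$\mathcal N_R=\Theta^{-1}(R\otimes A),\qquad \Theta(a\otimes b)=b_{(1)}\otimes ab_{(2)},\qquad R=(\varepsilon\otimes \mathrm{id})\mathcal N_R .$$
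Since $\Theta(nb)=\Theta(n)\Delta(b)$, the module $\mathcal N_R$ is a sub-bimodule exactly when $R$ is a right ideal. The universal calculus is $\mathcal N_{B^+}$, with $db=1\otimes b-b\otimes1$. The calculi are its quotients $\mathcal N_{B^+}/\mathcal N_R$.

### 2.2 The structure of $B$

Let $P=\bigoplus P_r$ be the graded algebra generated by $W\oplus W^*$, subject to those homogeneous relations of $B$ that involve only indices $\ge2$. It is an iterated Ore extension, hence a domain with a basis of ordered monomials. The element $c=\sum_{j\ge2}z_jz_j^*$ is central in $P$. The remaining relations of $B$ are
$$tw=qwt,\quad t^*w=q^{-1}wt^*\quad(w\in P_1),\qquad tt^*=1-c,\qquad t^*t=1-q^{-2}c .$$
So $B$ is a generalized Weyl algebra over $P$ in the sense of [Ba]. Write $t^{(l)}=t^l$ and $t^{(-l)}=(t^*)^l$ for $l\ge0$. Then
$$B=\bigoplus_{l\in\mathbb Z}t^{(l)}P,\qquad D=\bigoplus_{l\in\mathbb Z}t^{(l)}\mathbb C[c],$$
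with free summands of rank one. The elements of $D$ are $K$-invariant, and $D\phi=\phi D$ for $\phi\in P_r$.

Let $\mathfrak m=P_1B=BP_1$. Then $B/\mathfrak m=\Lambda$, and
$$\mathfrak m^r/\mathfrak m^{r+1}\cong P_r\otimes\Lambda\tag{3}$$
as comodules and right $\Lambda$-modules.

The next lemma is a form of the $q$-harmonic decomposition of [VS, NYM].

**Lemma 2.** *Let $N\ge3$. Then $B=\bigoplus_{a,b}D\otimes H_{ab}$ via multiplication, and $C$ is the span of the highest weight vectors of $B$. Omitting terms with a negative index,*
$$H_{ab}W=H_{a+1,b}\oplus cH_{a,b-1},\qquad H_{ab}W^*=H_{a,b+1}\oplus cH_{a-1,b}.\tag{4}$$

*Proof.* Let $P_{ij}$ be the part of $P$ of degree $i$ in $W$ and $j$ in $W^*$. It has the character of $S^iW\otimes S^jW^*$, so it has $\min(i,j)+1$ irreducible constituents. The elements $c^kx^{i-k}y^{j-k}$ are nonzero highest weight vectors of distinct weights. Hence $P_{ij}=\bigoplus_kc^kH_{i-k,j-k}$, which gives the first two assertions.

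The highest weight of a constituent of $H_{ab}\otimes W$ differs from that of $H_{ab}$ by a weight of $W$. So only $k=0,1$ can occur in $H_{ab}W\subset P_{a+1,b}$. The term $k=0$ occurs because $x^ay^bx\ne0$.

Let $b\ge1$. Pass to $P/(c-1)$, which is the quantum sphere inside $K$, and let $\mathbf h$ be the Haar state of $K$. For $v=x^ay^b$,
$$0<\mathbf h(vv^*)=\mathbf h\big((vz_N)(x^ay^{b-1})^*\big).$$
By Schur orthogonality, $vz_N$ has a nonzero component of type $H_{a,b-1}$. So $k=1$ occurs. The second formula follows in the same way from $v=q^bx^{a-1}y^bx$. ∎

**Lemma 3.** *Let $N\ge2$.*

1. *The two-sided ideals of $D$ that are graded by $l$ are $0$ and the $c^kD$, $k\ge0$.*
2. *Every finite-dimensional right $B$-module is annihilated by a power of $\mathfrak m$.*

*Proof.* Suppose that a two-sided ideal of $D$ meets $\mathbb C[c]$ in $(\phi)\neq0$. Then $\phi$ divides both
$$t\phi(c)t^*=\phi(q^2c)(1-c)\quad\text{and}\quad t^*\phi(c)t=\phi(q^{-2}c)(1-q^{-2}c).$$
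Let $\lambda\ne0$ be a root of $\phi$. Then $\lambda=1$ or $q^2\lambda$ is a root, so $q^{2i}\lambda=1$ for some $i\ge0$. Likewise $q^{-2j}\lambda=q^2$ for some $j\ge0$. These are incompatible, so $(\phi)=(c^k)$.

(1) If a graded ideal contains $t^{(l)}\psi(c)\ne0$, it contains $t^{(-l)}t^{(l)}\psi(c)$. Here $t^{(-l)}t^{(l)}$ is a polynomial in $c$ with constant term 1. So the ideal meets $\mathbb C[c]$ in some $(c^k)$, and $c^k\mid\psi$.

(2) Apply the first paragraph to the annihilator of the module in $D$. It shows that $c$ acts nilpotently, so $t$ acts invertibly. The space $P_1$ maps the generalised $\lambda$-eigenspace of $t$ into the generalised $q^{-1}\lambda$-eigenspace. Hence $P_r$ acts as zero for large $r$. ∎

## 3. The bijection of Theorem A

By Lemma 2 and complete reducibility, $R\mapsto I=R\cap C$ is a bijection from stable subspaces of $B$ onto weight-graded subspaces of $C$. The weight of $Dx^ay^b$ is $a\varpi_1+b\varpi_{N-2}$. It determines $(a,b)$ if $N\ge4$, and only $a+b$ if $N=3$.

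Right multiplication by an element of $D$ is colinear. So $RD\subset R$ if and only if $ID\subset I$. Also $\varepsilon(R)=0$ if and only if $\varepsilon(I)=0$. It remains to express the condition $RW+RW^*\subset R$.

**The case $N\ge4$.** Here $I=\bigoplus J_{ab}x^ay^b$ and $R=\bigoplus J_{ab}H_{ab}$. The condition $ID\subset I$ says that each $J_{ab}$ is a right ideal. By (4), $RW+RW^*\subset R$ is equivalent to (1). Since $xy=qyx$, (1) also says that $Ix$, $Iy$, $\partial_1I$ and $\partial_2I$ lie in $I$. The formula for the fibre follows from Lemma 2.

**The case $N=3$.** Now $C_r$ has weight $r$. Normalise the lowering operator $F\in U_q(\mathfrak{sl}_2)$ by
$$Fx=z_3,\qquad F(fg)=F(f)g+q^{\operatorname{wt}f}fF(g).$$
The sign of the exponent is forced by $z_2z_3=qz_3z_2$. From $Fc=0$ we get $Fy=-qz_2^*$.

Let $0\ne h\in C_r$ generate the irreducible comodule $V_h$. Let $w=x$ or $y$, generating $V_w=W$ or $W^*$. The highest weight vectors of $V_h\otimes V_w$ are $h\otimes w$ and, if $r\ge1$, the vector of weight $r-1$ killed by $F^r$. The Leibniz rule gives
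$$F^r(Fh\otimes w)=\sum_{j=0}^{r-1}q^{r-2j-2}F^rh\otimes Fw=q^{-1}[r]\,F^r(h\otimes Fw).$$
So the comodule $V_hV_w$ is generated by $hw$ and
$$\{h,w\}:=(Fh)w-q^{-1}[r]\,h\,Fw .$$
We claim that
$$\{h,x\}=-q\,\partial_2h,\qquad \{h,y\}=\partial_1h .\tag{5}$$

Both sides are left $D$-linear, so take $h=x^ay^b$. By the decomposition of $P_{ij}$, the left sides are multiples of $cx^ay^{b-1}$ and $cx^{a-1}y^b$ respectively, and vanish if an exponent is negative.

We find the coefficients in $P/(z_3)$. This is the skew polynomial ring in $x,y,z_2^*$ with
$$xy=qyx,\qquad yz_2^*=qz_2^*y,\qquad xz_2^*=z_2^*x=c.$$
In this ring the image of $Fh$ is
$$-q^{a+1}x^a\sum_{j=0}^{b-1}q^jy^jz_2^*y^{b-1-j}=-q^{a+1}[b]\,x^ay^{b-1}z_2^* .$$
Therefore
$$\{h,x\}=-q^{a+1}[b]\,cx^ay^{b-1},\qquad \{h,y\}=([a+b]-q^a[b])\,x^ay^bz_2^*=[a]\,cx^{a-1}y^b .$$
The last step uses $[a+b]-q^a[b]=q^{-b}[a]$. This proves (5).

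So again $RW+RW^*\subset R$ if and only if $Ix$, $Iy$, $\partial_1I$ and $\partial_2I$ lie in $I$. With Proposition 1, this proves Theorem A except for the $*$-criterion.

We shall use two by-products. First, stable right ideals not contained in $B^+$ are described in the same way, without the condition on $\varepsilon$. Second, for $N=3$ the bihomogeneous $I$ are still described by arrays satisfying (1).

## 4. The $*$-structure

Put $(a\otimes b)^\dagger=b^*\otimes a^*$. Define an inclusion-preserving involution $R\mapsto\bar R$ of the stable right ideals by $\mathcal N_{\bar R}=\mathcal N_R^\dagger$. In the universal calculus $(a\,db)^\dagger=-d(b^*)a^*$. So $\Gamma$ is a $*$-calculus if and only if $\bar R_\Gamma=R_\Gamma$.

Let $\kappa(a)=S(a^*)=S^{-1}(a)^*$. This is an involutive antilinear algebra automorphism of $A$, with $\kappa(u^i_j)=q^{2(j-i)}u^j_i$. It fixes $t$ and $t^*$, so it extends our earlier $\kappa$. As in Woronowicz's criterion for Hopf algebras [Wo], we have
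$$\bar RA=\kappa(RA),\qquad\text{and hence}\qquad \bar R=\kappa(RA)\cap B.\tag{6}$$
To see this, apply the argument of Proposition 1 to $A$ itself. It shows that $A\mathcal N_RA$ is spanned by the elements $aS^{-1}(r_{(2)})\otimes r_{(1)}$ with $a\in A$ and $r\in RA$. Applying $\dagger$ and then $\varepsilon\otimes\mathrm{id}$ turns such an element into $\kappa(r)a^*$.

For $N\ge3$ the map $\kappa$ does not preserve $B$, so (6) still has to be evaluated. The following proposition completes the proof of Theorem A.

**Proposition 4.** *Let $N\ge3$. If $R$ has the array $(J_{ab})$, then $\bar R$ has the array $(\kappa(J_{ba}))$.*

*Proof.* The algebra $A$ is graded by pairs of left and right torus weights, and $\kappa$ interchanges the two. On $B$ this gives the $\mathbb Z^N$-grading in which $z_i$ has degree the $i$-th basis vector and $z_i^*$ its negative.

Let $\mathcal L$ be the set of $\mathbb Z^N$-graded stable right ideals $R$ with $DR\subset R$. By (6), the involution preserves $\mathcal L$, and $\overline{cR}=c\bar R$. By Section 3 and Lemma 3, the members of $\mathcal L$ are the arrays whose entries are $0$ or of the form $c^kD$.

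Put $X_{ab}=H_{ab}B$. By (1), its entry at $(a',b')$ is $c^kD$ with $k=\max(a-a',0)+\max(b-b',0)$.

Every member of $\mathcal L$ is a sum of ideals $c^kX_{ab}$. If $c^kX_{ab}$ is a sum of members of $\mathcal L$, one summand has entry $c^kD$ at $(a,b)$, and so equals $c^kX_{ab}$. Thus the $c^kX_{ab}$ are exactly the nonzero members that are not sums of strictly smaller members. The involution therefore permutes them.

Since the involution commutes with multiplication by $c$, it permutes the $X_{ab}$. Now $X_{ab}\subset X_{a'b'}$ if and only if $a\ge a'$ and $b\ge b'$. So the permutation is an order automorphism of $\mathbb N^2$, and is either the identity or the flip.

The ideal $\kappa(X_{10}A)$ contains $u^2_1$. The ideal $X_{10}A=\sum_{j\ge2}u^1_jA$ does not, because it vanishes on the lower triangular quantum Borel subgroup. Hence $\overline{X_{ab}}=X_{ba}$.

Finally $R=\sum J_{ab}X_{ab}$, so $\kappa(RA)=\sum\kappa(J_{ab})X_{ba}A$. The array $(\kappa(J_{ba}))$ satisfies (1). By (6) and (F2), it is the array of $\bar R$. ∎

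For $N=3$ we also need ideals that are not bihomogeneous.

**Lemma 5.** *Let $N=3$ and let $R$ be a stable right ideal. If $h=f_1x+f_2y\in R$ with $f_i\in D$, then $\kappa(f_1)y-\kappa(f_2)t^*x\in\bar R$.*

*Proof.* The map $\Psi(h)=q^{-2}\big(hu^2_3-q(Fh)u^2_2\big)$ is left $D$-linear and sends $R\cap C_1$ into $RA$. The formula for the antipode gives
$$\Psi(x)=q^{-2}(u^1_2u^2_3-qu^1_3u^2_2)=S(u^1_3)=\kappa(y).$$
The identity $\sum_kS^{-1}(u^k_1)u^2_k=0$ reads $\sum_kq^{-2k}z_k^*u^2_k=0$. Hence
$$\Psi(y)=q^{-2}z_3^*u^2_3+z_2^*u^2_2=-q^2t^*u^2_1=-t^*\kappa(x).$$
So $\kappa(\Psi(h))=\kappa(f_1)y-\kappa(f_2)t^*x$. This element lies in $\kappa(RA)\cap B=\bar R$. ∎

## 5. Proof of Theorem B

By Lemma 3, all the ideals involved contain $c^\ell$ for large $\ell$. So we work in
$$D_\ell=D/c^\ell D=\bigoplus_{k<\ell}\Lambda c^k,\qquad tc=q^2ct .$$
Left multiplication by a unit of $D_\ell$ preserves (1) and codimensions. The divisibility conditions say exactly that the spaces $J^0_{ab}=\bigoplus_kp_{abk}\Lambda c^k$ form an array satisfying (1). So the data define a non-resonant calculus, with $J_{ab}=\eta^{-1}J^0_{ab}$ and the stated codimensions.

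Conversely, take a non-resonant calculus with $J_{00}+cD=\langle p\rangle$. Put $M=D/J_{00}$. The polynomials $p(q^{2k}t)$, $k\ge0$, are pairwise coprime, and $p(q^{2k}t)$ annihilates $Mc^k/Mc^{k+1}$. So $p(t)$ annihilates $M/Mc$ and acts invertibly on $Mc$. Hence there is $v\in1+cD_\ell$, unique modulo $J_{00}$, with $vp(t)\in J_{00}$.

Put $\eta=v^{-1}$ and $J^0_{ab}=\{f:vf\in J_{ab}\}$. This array does not depend on the choice of $v$, and all its entries contain $p(t)$. In
$$D_\ell/p(t)D_\ell=\bigoplus_k(\Lambda/p\Lambda)\,c^k$$
the summands have pairwise coprime annihilators under right multiplication by $t$. So each $J^0_{ab}$ is a direct sum $\bigoplus_kp_{abk}\Lambda c^k$, and $p_{000}=p$.

The array $\{f:\eta f\in J^0_{ab}\}$ depends only on $\eta$ modulo $J^0_{00}$. We may therefore reduce $\eta$ to the stated form.

For uniqueness, note that any data giving this calculus satisfy $\eta^{-1}p(t)\in J_{00}$. This determines $\eta^{-1}$ modulo $J_{00}$. That in turn determines $J^0$, and $\eta$ modulo $J^0_{00}$. ∎

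## 6. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** The hypothesis on the fibre says that $C_r\subset I$ for $r\ge2$. Then $cC_1=\partial_1C_2+\partial_2C_2\subset I$. So $I$ is given by a right ideal $J\subset D$ and a $\Lambda$-submodule $U\subset\Lambda x\oplus\Lambda y$, both of finite codimension.

The stated generators of $U$ are its Hermite normal form. Bihomogeneity means $s=0$. The coordinates of the elements of $U$ generate the ideal $e\Lambda$. By the Smith normal form, the annihilator of $(\Lambda x\oplus\Lambda y)/U$ is generated by $p_1p_2/e$. The remaining conditions of Theorem A are therefore
$$\langle e\rangle c\subset J\subset\langle p_1p_2/e\rangle,\qquad\varepsilon(J)=0 .$$
The first inclusion comes from $\partial_1,\partial_2$, and the second from multiplication by $x,y$.

Given such a $J$, write $J+cD=\langle p\rangle$. Then $(p_1p_2/e)\mid p$ and $p(1)=0$. Since $c^2D\subset J$, we have $J\cap cD=\langle g\rangle c$ with $g\mid e$. There is a unique $\gamma$ with $\deg\gamma<\deg g$ and $p-\gamma c\in J$. Thus $J$ has the stated form.

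Conversely, the conditions on the sextuple imply $g\mid p$, so $(p-\gamma c)cD\subset\langle g\rangle c$. Hence the stated $J$ satisfies $J\cap cD=\langle g\rangle c$ and $J+cD=\langle p\rangle$. This proves bijectivity and the dimension formula.

By Proposition 4, $\bar R$ again contains $X_{ab}$ for $a+b\ge2$. By (6), $\bar R\cap D=\kappa(J)$, which has the data $\bar p,\bar g,\bar\gamma$. Let $U'$ be the submodule belonging to $\bar R$. For $N\ge4$, Proposition 4 gives $U'=\rho U$. For $N=3$, Lemma 5 gives $\rho U\subset U'$ and $\rho U'\subset U$. Since $\rho^2=-t^{-1}$, again $U'=\rho U$. This proves the $*$-criterion.

Finally, suppose $C_r\not\subset I$ for some $r\ge2$. Then $I$ contains neither $C_1$ nor $C_2$. So the fibre contains some $H_{ab}$ with $a+b=1$, of dimension $N-1$. It also contains one with $a+b=2$, of dimension $N(N-1)/2$ or $N(N-2)$. Its dimension is thus at least $(N-1)(N+2)/2$. ∎

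**Proof of Corollary D.** Let $Z=\operatorname{span}(z_i,z_i^*)$. The map $B\otimes Z\to\Gamma$, $b\otimes z\mapsto b\,dz$, induces on fibres the map
$$\varphi:Z\to B^+/R_\Gamma,\qquad z\mapsto z-\varepsilon(z).$$
The invariant elements of $B\otimes Z$ that define $\Omega_+$ and $\Omega_-$ have images $t^*$ and $q^{-2}t$ in $Z$. By (F2), type I means that $\varphi$ is bijective. Type II means that $\varphi$ is surjective and its kernel is a line in $\mathbb Ct+\mathbb Ct^*$.

So Theorem C applies to both types. Both require that $x,y$ be a basis of $(\Lambda x\oplus\Lambda y)/U$. Equivalently $U=U_L$, where $L$ is the matrix of $t$ on this quotient. In addition, type I requires that $1,t,t^*$ be a basis of $D/J$. Type II requires that they span $D/J$ and that $\dim D/J=2$.

For $U_L$, the polynomial $p_1p_2/e$ is the minimal polynomial of $L$. We have $e=t-\alpha$ if $L$ is a scalar $\alpha$, and $e=1$ otherwise. Also $U_L$ is bihomogeneous exactly when $L$ is diagonal. So the candidates are the $\Gamma(p,L)$ and the $\Gamma(p,\alpha,\gamma)$, and they are pairwise non-isomorphic.

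*Parts 1 and 2.* For $\Gamma(p,L)$ we have $D/J=\Lambda/p\Lambda$. This gives type I exactly for $\deg p=3$, and type II exactly for $\deg p=2$.

For $\Gamma(p,\alpha,\gamma)$ we have $\dim D/J=\deg p+1$. If $p=(t-1)(t-\delta)$, then $1,t,c$ is a basis of $D/J$, and
$$(t+\delta t^*-1-\delta)\,t=p-q^{-2}\delta c\equiv(\gamma-q^{-2}\delta)\,c\pmod J .$$
Here $t$ acts invertibly and preserves the line $\mathbb Cc$. So $1,t,t^*$ is a basis exactly when $\gamma\ne q^{-2}\delta=q^{-2}p(0)$.

If $p=t-1$, then $1,c$ is a basis. We have $t-1\equiv\gamma c$, and multiplying by $t^*$ gives $t^*-1\equiv-(1+q^2\gamma)c$. So $1,t,t^*$ always span.

*Part 3.* The condition $\rho U_L=U_L$ says that $\rho$ descends to the quotient $\mathbb Cx\oplus\mathbb Cy$. Equivalently, the antilinear map $j$ with $jx=y$ and $jy=-L^{-1}x$ commutes with $L$. Write $L^{-1}x=\mu x+\nu y$. If $j$ commutes with $L$, then
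$$L^{-1}y=jL^{-1}x=\bar\mu y-\bar\nu(\mu x+\nu y).$$
This is (2), whose determinant is $|\mu|^2$. Conversely, (2) gives $j^2=-L^{-1}$, so $j$ commutes with $L$. Now apply Theorem C.

*Part 4.* Welk's relations are homogeneous for the grading with $\deg t=\deg t^*=0$, $\deg W=1$ and $\deg W^*=-1$. The counit is homogeneous for it too. So his calculi have diagonal $L$.

Now let $L$ satisfy (2) with $\nu\ne0$. Then $L$ is not scalar, its characteristic polynomial $\chi_L$ is real, and
$$\det(1-L^{-1})=|1-\mu|^2+|\nu|^2>0 .$$
So the only admissible $p$ of degree at most 3 is $(t-1)\chi_L$. It gives a $*$-calculus of type I. ∎

## 7. A normal form for all finite-dimensional calculi

Let $N\ge2$. An *$r$-ideal* is a stable right ideal of $B$ that is contained in $\mathfrak m^r$ with finite codimension. For an $(r+1)$-ideal $Q$, put
$$E=\{f\in\mathfrak m^r:f\mathfrak m\subset Q\}/Q,\qquad T=E\cap(\mathfrak m^{r+1}/Q).$$
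These are right $\Lambda$-modules, and $T$ is finite-dimensional. They are also comodules, because $(Xf)w=X_{(1)}\big(f\cdot S(X_{(2)})w\big)$ for $X\in U_q(\mathfrak{sl}_{N-1})$.

A subscript $\lambda$ denotes the space of highest weight vectors of weight $\lambda$. Put $n=n(r,\lambda)=\dim(P_r)_\lambda$. For $N\ge4$ we have $n\le1$.

**Theorem E.**

1. *There are elements $e_i$ with $E_\lambda=e_1\Lambda\oplus\dots\oplus e_n\Lambda\oplus T_\lambda$ and each $e_i\Lambda$ free. Fix them for every $Q$ and $\lambda$.*
2. *The $r$-ideals $Q'$ with $Q'\cap\mathfrak m^{r+1}=Q$ correspond bijectively to the choices, for each $\lambda$, of elements*
$$f_i=e_ig_{ii}(t)+\sum_{j>i}e_jg_{ji}(t)+\tau_i\qquad(1\le i\le n).$$
*Here $g_{ii}$ is any normalised polynomial, $g_{ji}$ is any polynomial with $\deg g_{ji}<\deg g_{jj}$, and $\tau_i\in T_\lambda$ is arbitrary. The ideal $Q'$ is the stable right ideal generated by $Q$ and the $f_i$.*
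3. *Every finite-dimensional calculus has $R_\Gamma\supset\mathfrak m^\ell$ for some $\ell\ge1$. Fix $\ell$, start from $Q=\mathfrak m^\ell$, and apply part 2 for $r=\ell-1,\dots,0$. Require $\varepsilon(f_1)=0$ for the single generator chosen at $r=0$. This produces every calculus with $R_\Gamma\supset\mathfrak m^\ell$ exactly once.*

*Proof.* (1) The numerator of $E$ is the kernel of a linear map from $\mathfrak m^r$ to the finite-dimensional space $\operatorname{Hom}(P_1,\mathfrak m^{r+1}/Q)$. By (3), $E_\lambda/T_\lambda$ is therefore a submodule of finite codimension in $\Lambda^n$. Since $\Lambda$ is a principal ideal domain, it is free of rank $n$. Lift a basis.

(2) Any such $Q'$ satisfies $Q'\mathfrak m\subset Q'\cap\mathfrak m^{r+1}=Q$. So the ideals $Q'$ correspond to the stable $\Lambda$-submodules of $E$ that have finite codimension and meet $T$ trivially.

These can be chosen independently in each $E_\lambda$. There, such a submodule is the graph of a homomorphism into $T_\lambda$ from a submodule of finite codimension in $\bigoplus e_i\Lambda$. The latter submodule has a unique basis in Hermite normal form, given by the $g_{ji}$. The homomorphism takes arbitrary values $\tau_i$ on this basis.

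(3) The first assertion is Lemma 3(2). A stable right ideal $R\supset\mathfrak m^\ell$ arises from exactly one chain, namely the ideals $R\cap\mathfrak m^r$. Since $\mathfrak m\subset B^+$, we have $R\subset B^+$ exactly when $\varepsilon(f_1)=0$. Now apply Proposition 1. ∎

## 8. Proof of Theorem F

We use the following theorem of Ringel [Ri], which extends results of Huisgen-Zimmermann, Hille and Reineke.

> If $\mathsf Q$ is a wild acyclic quiver, then every projective variety is the variety of subrepresentations, of some fixed dimension vector, of some finite-dimensional representation of $\mathsf Q$.

For $k\ge0$ put
$$I^{(k)}=(t-q^{2k})C+(C\cap\mathfrak m^{2k+3}).$$
This is a bihomogeneous right ideal of $C$, stable under $\partial_1$ and $\partial_2$. The quotient $C/I^{(k)}$ has the basis $c^lx^ay^b$ with $2l+a+b\le2k+2$. Right multiplication by $t$ multiplies this basis vector by $q^{2k-2l-a-b}$. By the Chinese remainder theorem for left multiplication by $t$, the map
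$$C\longrightarrow\bigoplus_{k<m}C/I^{(k)}\tag{7}$$
is surjective for every $m\ge1$.

Let $G_k\subset C/I^{(k)}$ be spanned by $c^k$ times the six elements $x,\,y,\,c,\,x^2,\,xy,\,y^2$. The operators act on $G_k$ as follows.

* The element $c$ acts as zero.
* The element $t$ acts by $q^{-1}$ on the first two vectors and by $q^{-2}$ on the other four. The element $t^*$ acts by the inverse scalars.
* The operators $\partial_1,\partial_2$ and right multiplication by $x,y$ kill the last four vectors. They map the first two into the span of the last four, by formulas independent of $k$.

So the homogeneous $\partial$-stable $C$-submodules of $\bigoplus_{k<m}G_k$ are the subrepresentations of $G^{\oplus m}$, for a fixed representation $G$ of the following quiver $\mathsf Q$.

* For $N=3$, the vertices are the degrees, and $\mathsf Q$ is $0\leftleftarrows1\rightrightarrows2$.
* For $N\ge4$, the vertices are the bidegrees $ab$ with $a+b\le2$. There are arrows from $10$ to $00,20,11$, and from $01$ to $00,11,02$.

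Both quivers are connected and acyclic. They properly contain a Euclidean graph, $\tilde A_1$ or $\tilde A_3$, so they are wild.

The representation $G$ is faithful. Indeed, there are no paths of length two, all vertex spaces are nonzero, and the arrows with given endpoints act by linearly independent maps. Hence the regular module of the path algebra embeds in a power of $G$. It follows that every finite-dimensional representation of $\mathsf Q$ is a subquotient $G''/G'$ of some $G^{\oplus m}$. Choose the representation that Ringel's theorem provides for $\mathcal X$.

Let $I'\subset I''$ be the preimages of $G'\subset G''$ under (7). They have finite codimension. The counit factors through $C/I^{(0)}$ and vanishes on $G_0$, so $\varepsilon(I'')=0$. By Theorem A, the ideals $I',I''$ define finite-dimensional calculi $\Gamma',\Gamma''$.

The calculi between $\Gamma'$ and $\Gamma''$ correspond to the subrepresentations of $G''/G'$. Fixing the fibre amounts to fixing the dimension vector. Subcomodules of a fixed type form the product of the Grassmannians of the highest weight spaces, so this correspondence is an isomorphism of varieties. ∎
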